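\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\SReach}{SReach}
\DeclareMathOperator{\scol}{scol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Strong coloring numbers of high-dimensional grids]{Strong coloring numbers of grids up to a polynomial in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G(n,d)$ be the $d$-dimensional grid of side length $n$, and let $S_d(r)$ count the points of $\Z^d$ with $\ell_1$-norm exactly $r$. We prove that the $r$th strong coloring number of the grid satisfies
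$d^{-C}S_d(r)\leq\scol_r(G(n,d))\leq S_d(r)$
for all $r\geq d\geq2$ and $n\geq 2dr$, where $C$ is an absolute constant. For large $r$, this improves the lower bound of Micek and Ueckerdt by a factor of $(8e)^{d}d^{-O(1)}$. A polynomial loss in $d$ cannot be avoided. The proof replaces brambles by a count of almost shortest paths whose ends precede their interiors in a given ordering.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. Fix a graph $G$, a linear ordering $\sigma$ of its vertices, and an integer $r\geq0$. For a vertex $v$, the set $\SReach_r[G,\sigma,v]$ consists of the vertices $u\leq_\sigma v$ joined to $v$ by a path with at most $r$ edges whose internal vertices all come after $v$. The \emph{$r$th strong coloring number} is
\[
\scol_r(G)=\min_\sigma\max_{v\in V(G)}\bigl|\SReach_r[G,\sigma,v]\bigr|.
\]
These parameters go back to Kierstead and Yang~\cite{KY03}. Zhu~\cite{Zhu09} showed that a class of graphs has bounded expansion exactly when each of them is bounded on the class.

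The \emph{grid} $G(n,d)$ has vertex set $[n]^d=\{1,\dots,n\}^d$, and its edges are the pairs at $\ell_1$-distance $1$. Micek and Ueckerdt~\cite{MU26} recently proved that
\begin{equation}\label{eq:MU}
\scol_r(G(n,d))\geq\left\lceil\frac{k^{d-1}}{2d}\right\rceil
\qquad\text{for } n\geq k=\left\lfloor\frac r{4d}\right\rfloor+1 .
\end{equation}
This answered a question of Dvo\v r\'ak, Pek\'arek, Ueckerdt, and Yuditsky~\cite{DPUY22} on touching graphs of unit balls, and to our knowledge it is the best lower bound known for general $d$. The exponent of $r$ in~\eqref{eq:MU} is optimal. The coefficient of $r^{d-1}$, however, is only located in~\cite{MU26} between $2(4d)^{-d}$ and $O(2^d\sqrt d)$.

We determine the strong coloring numbers of grids up to a factor polynomial in $d$, uniformly in $r\geq d$. Write $|x|$ for the $\ell_1$-norm of $x$. The numbers of points $x\in\Z^d$ with $|x|=r$ and with $|x|\leq r$ are, respectively,
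\begin{equation}\label{eq:SB}
S_d(r)=\sum_{k\geq1}2^k\binom dk\binom{r-1}{k-1}
\qquad\text{and}\qquad
B_d(r)=\sum_{k\geq0}2^k\binom dk\binom rk\geq\frac rd\,S_d(r).
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all integers $r\geq d\geq2$ and $n\geq2dr$,
\[
d^{-C}S_d(r)\leq\scol_r(G(n,d))\leq S_d(r).
\]
\end{thm}

The range $r\geq d$ includes every $r$ for which the bound~\eqref{eq:MU} exceeds $1$. In Section~\ref{sec:upper} we improve the upper bound to $d^{-1/2}S_d(r)$ for large $r$, so a polynomial factor must be lost in the lower bound. Thus, when $r$ is large in terms of $d$ and $n\geq 2dr$,
\[
\scol_r(G(n,d))=d^{-\Theta(1)}\cdot\frac{2^d}{(d-1)!}\,r^{d-1}.
\]
This exceeds~\eqref{eq:MU} by a factor of $(8e)^dd^{-O(1)}$. We do not determine the best value of $C$. As Theorem~\ref{thm:main} gives no explicit constant in a small dimension, we also record an elementary bound. As $r\to\infty$, it gains a factor of $(4/3)^{d-1}$ over~\eqref{eq:MU} for every $d\geq2$.

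\begin{prop}\label{prop:explicit}
Let $d\geq2$, $r\geq 1$, and $n\geq k=\lfloor r/(3d)\rfloor+1$. Then $\scol_r(G(n,d))\geq\lfloor k^{d-1}/(2d)\rfloor$.
\end{prop}

The proof of~\eqref{eq:MU} uses a \emph{bramble} of pairwise intersecting connected sets of radius at most $r/4$, together with a lemma of Bousquet, Cames van Batenburg, Esperet, Joret, and Micek~\cite{BCEJM25}. No such bramble can yield Theorem~\ref{thm:main}. Its union has diameter at most $r$, and some hyperplane $x_1=c$ meets all its members by the Helly property of intervals. The Brunn--Minkowski inequality then gives a hitting set of size at most $(2^{-d}+o(1))S_d(r)$ as $r\to\infty$.

Instead, we cut the ordering at one point and count paths of length almost $r$ that start and end among the early vertices and avoid them in between. Each path consists of a random middle part and two \emph{exits}, which lead from the ends of the middle part to the early vertices. Wasting length $tr/d$ costs a factor exponential in $t$, so the three parts must move in the same direction in almost every coordinate. The main step, Lemma~\ref{lem:steer}, steers the exits to achieve this while keeping their endpoints well spread.

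Several ingredients are adapted from elsewhere. Proposition~\ref{prop:explicit} uses the path count of~\cite{MU26}. Lemma~\ref{lem:linked} follows the usual way of passing an ordering to a shallow minor, as in~\cite{HW24}. Lemma~\ref{lem:compare} is an elementary relative of reverse hypercontractivity~\cite{MORSS06}. Lemma~\ref{lem:fourier} is a local limit computation; see~\cite{KNW26} for other estimates on Fourier transforms of discrete $\ell_1$-spheres. Lemma~\ref{lem:steer} uses a factorization of the geometric law of the kind studied in~\cite{SvH79}, Doob's conditioning of a Markov chain, and the Hellinger martingale associated with Kakutani's theorem~\cite{Kak48}.

\section{Proof}\label{sec:proof}

We use two immediate facts. First, $\scol_r$ is monotone under taking subgraphs. Second, $u\leq_\sigma v$ lies in $\SReach_r[G,\sigma,v]$ whenever there is a \emph{walk} of length at most $r$ from $v$ to $u$ in which every vertex but the last is at least $v$.

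\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Fix an ordering $\sigma$ of $G=G(k,d)$. Let $P(x,y)$ be the shortest $x$--$y$ path that corrects the coordinates in increasing order. Its length is at most $r/3$. Let $t(x)$ be the largest vertex such that at least half of the $k^d$ paths $P(x,y)$ have minimum at least $t(x)$. Then $t(x)$ is the minimum of one of these paths, and more than half of them have minimum at most $t(x)$. Choose $x_0$ with $v=t(x_0)$ largest.

At least $k^d/2$ vertices $x$ satisfy $\min P(x_0,x)\geq_\sigma v$. More than $k^{2d}/4$ paths $P(x,y)$ start at such an $x$ and contain a vertex $u\leq_\sigma v$. The first such $u$ is in $\SReach_r[G,\sigma,v]$, as we can walk from $v$ to $x_0$, then to $x$, and then to $u$. We have $u=x$ only if $x=v$, which accounts for at most $k^d$ paths. A given vertex $u$ is entered along the $i$th coordinate by
\[
k^{d-1}\bigl((u_i-1)(k-u_i+1)+u_i(k-u_i)\bigr)\leq k^{d+1}/2
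\]
paths. Hence $|\SReach_r[G,\sigma,v]|>\frac{k^{d-1}}{2d}-\frac2{dk}\geq\frac{k^{d-1}}{2d}-1$.
\end{proof}

Since $\scol_r\geq1$ and $S_d(r)=O_d(r^{d-1})$, this gives the lower bound of Theorem~\ref{thm:main} for any bounded range of $d$. For the rest of the section, $d$ is larger than a suitable absolute constant, $r\geq d$, and \emph{all implied constants are absolute}.

By monotonicity we may take $n=(d+2)r$. Let $G=G(n,d)$ and $N=n^d$, and fix an ordering of $G$, viewed as a bijection $\sigma\colon V(G)\to[N]$. We identify $V(G)$ with the group $\Gamma=(\Z/n\Z)^d$. The box $V_0=\{r+1,\dots,r+dr\}^d$ has at least $e^{-2}N$ vertices. A walk of length at most $r$ in the torus $\Gamma$ that visits $V_0$ is a walk in $G$.

Let $\ell$ be a positive integer, to be chosen later. The \emph{cross} of $z\in\Gamma$ is the set $\{z+ke_i : i\in[d],\ |k|\leq\ell\}$, and $m(z)$ denotes the minimum of $\sigma$ on it. A \emph{route} is a sequence in $\Gamma$ obtained by successive jumps of the form $ke_i$ with $|k|\leq\ell$. Its \emph{length} is the sum of $|k|$ over the jumps. An ordered pair $(x,y)$ is \emph{linked} if some route from $x$ to $y$ has length at most $r-2\ell$, has a term in $V_0$, and satisfies $m(z)\geq\max\{m(x),m(y)\}$ for all its inner terms $z$.

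The first lemma reduces the theorem to counting linked pairs.

\begin{lemma}\label{lem:linked}
If there are $M$ linked pairs, then some vertex $v$ satisfies
\[
|\SReach_r[G,\sigma,v]|\geq\frac{M}{2N(2d\ell+1)}.
\]
\end{lemma}

\begin{proof}
Being linked is symmetric, so some $x$ is linked to at least $M/(2N)$ vertices $y$ with $m(y)\leq m(x)$. Let $v$ be the least vertex in the cross of $x$. Given such a $y$, walk straight from $v$ to $x$ and then follow the route to $y$. Each jump stays in the cross of its starting point, so all vertices visited so far are at least $v$. Continue from $y$ towards the least vertex of its cross, and stop at the first vertex $u\leq_\sigma v$. The walk has length at most $r$ and visits $V_0$. Thus $\SReach_r[G,\sigma,v]$ meets the cross of $y$. Every vertex lies in at most $2d\ell+1$ crosses, and the bound follows.
\end{proof}

We now define the random vectors from which routes are built. Define $h$ by $\sinh(1/h)=d/r$, so that $1\leq r/d\leq h\leq2r/d$. Put
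\[
q=e^{-1/h},\qquad p=q^{5/4},\qquad Z=\frac{1+q}{1-q},\qquad \nu(k)=\frac{q^{|k|}}Z\quad(k\in\Z).
\]
We specify a probability law on the nonnegative integers by a power series proportional to its generating function. The absolute value of a sample from $\nu$ has the series $\frac{1+qz}{1-qz}$ and mean $2q/(1-q^2)=r/d$. Let $f$ and $g$ be the laws with the series
\[
\frac{1+qz}{1-pz}
\qquad\text{and}\qquad
\Bigl(\frac{1-pz}{1-qz}\Bigr)^{1/2}=\exp\Bigl(\sum_{k\geq1}\frac{q^k-p^k}{2k}z^k\Bigr),
\]
respectively. Multiplying the series shows that, for an independent uniform sign $\eps$ and independent $k\sim f$ and $k',k''\sim g$,
\begin{equation}\label{eq:split}
\eps(k+k'+k'')\sim\nu .
\end{equation}
Let $\alpha$ be the law of $\eps k'$. We have
\begin{equation}\label{eq:alpha}
\alpha(0)\geq\tfrac34,\qquad
\alpha(k)=\Omega\bigl(q^{5|k|/4}/h\bigr),\qquad
\sum_k\alpha(k)e^{|k|/(2h)}\leq2 .
\end{equation}
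Indeed, $g(0)^2=\frac{1-q}{1-p}\geq\frac45$, and $g(k)\geq g(0)\frac{q^k-p^k}{2k}\geq g(0)\frac{q-p}2p^{k-1}$ for $k\geq1$. By~\eqref{eq:split}, the last sum is at most the same sum for $\nu$, which equals $(1+\sqrt q)^2/(1+q)$. We write $\alpha^j$ and $\nu^d$ for product laws.

Call a random vector in $\Z^d$ \emph{symmetric} if its coordinates are independent and each has a symmetric law. For $0\leq j\leq d$ and $|\tau|\leq1/(10h)$, let $\beta_{j,\tau}$ be the law of the symmetric vector $b$ in which $|b_i|$ has the series
\[
\frac{1+Qz}{1-P_iz},\qquad\text{where}\quad Q=qe^\tau,\quad
P_i=\begin{cases}pe^\tau&\text{if }i\leq j,\\ qe^\tau&\text{if }i>j.\end{cases}
\]
Thus $\beta_{j,\tau}(y)$ is proportional to $e^{\tau|y|}\beta_{j,0}(y)$. We have $\max\{\frac14,Q^{4/3}\}\leq P_i\leq Q\leq q^{9/10}$ and $1-P_i=\Theta(1/h)$. Also, $|b_i|$ is the sum of a Bernoulli variable and an independent geometric variable with ratio $P_i$. Consequently,
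\begin{equation}\label{eq:beta}
\PP(b_i=k)=O\bigl(q^{3|k|/4}/h\bigr)\qquad\text{and}\qquad\operatorname{Var}|b_i|=\Theta(h^2).
\end{equation}
For a vector $y$, let $y^{(i)}=(y_1,\dots,y_i,0,\dots,0)\in\Z^d$. Throughout, $\bx$ is a uniform random element of $\Gamma$, independent of the random vectors under consideration.

The next lemma will keep the middle part of a route away from the early vertices.

\begin{lemma}\label{lem:compare}
There is an absolute constant $\kappa>0$ with the following property. Let $U,W\subseteq\Gamma$, $0<\delta<1$, $a\sim\alpha^d$, and $b\sim\beta_{j,\tau}$. If $\PP(\bx\in U,\ \bx+a\in W)\leq\delta$, then
\[
\PP(\bx\in U,\ \bx+b^{(i)}\in W)\leq2\delta^\kappa\qquad\text{for all }0\leq i\leq d.
\]
\end{lemma}

\begin{proof}
Write $[U,y,W]=\PP(\bx\in U,\ \bx+y\in W)$. Let $t$ be a positive integer, and let $y,y'$ be symmetric vectors such that $\PP(y_i=0)\geq\frac12$ and $\PP(y'_i=k)\leq2^t\,\PP(y_i=k)$ for all $i$ and all $k\neq0$. We claim that for all sets $U,W$,
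\begin{equation}\label{eq:cube}
[U,y',W]^{2^t}\leq[U,y,W].
\end{equation}

Suppose that $t=1$. Let $y^*$ be symmetric with $\PP(y^*_i=k)=2\PP(y_i=k)$ for $k\neq0$. Given $y^*$, form $J\subseteq[d]$ by including each $i$ with $y_i^*=k\neq0$ independently with probability $\PP(y'_i=k)/\PP(y^*_i=k)$. For $I\subseteq[d]$ put $x_I=\bx+\sum_{i\in I}y_i^*e_i$, and let $I,I'$ be independent uniform subsets of $[d]$. Then $(x_I,x_{I'})$ has the law of $(\bx,\bx+y)$, and $(x_I,x_{I\triangle J})$ has the law of $(\bx,\bx+y')$.

Condition on $(\bx,y^*,J)$, and let $u$ and $w$ be the probabilities of $x_I\in U$ and $x_I\in W$. The first pair lies in $U\times W$ with probability $uw$. The second does so with probability at most $\min\{u,w\}\leq\sqrt{uw}$. The Cauchy--Schwarz inequality now gives~\eqref{eq:cube}. For $t>1$, use induction, passing through the vector obtained from $y'$ by halving the probabilities of all nonzero values of each coordinate.

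The tails of $b$ may be too heavy to apply~\eqref{eq:cube} directly, so we split $b$ in two. Let $c,c'$ be independent symmetric vectors whose coordinates take each value $k\neq0$ with probability $q^{3|k|/2}/(4h)$. Each coordinate is zero with probability at least $2/3$. For $k\neq0$, a coordinate of $c+c'$ equals $k$ with probability
\[
O\bigl((1+|k|/h)\,q^{3|k|/2}/h\bigr)=O(\alpha(k)).
\]
By~\eqref{eq:cube}, $[U,c+c',W]\leq\delta^{2\kappa_0}$ for an absolute $\kappa_0>0$. Let $Y=\{z:\PP(z+c'\in W)>\delta^{\kappa_0}\}$. Then both $[U,c,Y]$ and $[\Gamma\setminus Y,c',W]$ are at most $\delta^{\kappa_0}$.

Write $b^{(i)}=b'+b''$, where $b'$ and $b''$ arise from $b^{(i)}/2$ by rounding each coordinate towards zero and away from zero, respectively. Both vectors are symmetric, and by~\eqref{eq:beta} their coordinates equal $k$ with probability $O(q^{3|k|/2}/h)$. Since $\bx+b'$ is uniform and independent of $b''$, two more applications of~\eqref{eq:cube} give
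\[
[U,b^{(i)},W]\leq[U,b',Y]+[\Gamma\setminus Y,b'',W]\leq2\delta^\kappa.\qedhere
\]
\end{proof}

We also need to place both ends of the middle part in a given dense set while prescribing its length.

\begin{lemma}\label{lem:fourier}
Let $b\sim\beta_{j,\tau}$ and $\mu=\EE|b|$. If $F\subseteq\Gamma$ and $|F|\geq d^{-8}N$, then
\[
\PP\bigl(\bx\in F,\ \bx+b\in F,\ \mu-2h\leq|b|\leq\mu\bigr)\geq d^{-17}.
\]
\end{lemma}

\begin{proof}
Fix an even integer $\rho\in[\mu-2h,\mu]$. For $\xi\in\mathbb R^d$, consider the real number $K_\rho(\xi)=\EE[e^{\ii\xi\cdot b}\mathbf 1_{|b|=\rho}]$. We will show that
\begin{equation}\label{eq:K}
K_\rho(0)=\Omega\bigl(1/(h\sqrt d)\bigr)
\qquad\text{and}\qquad
K_\rho(\xi)\geq-e^{-\Omega(d^{1/5})}/h\quad\text{for all }\xi.
\end{equation}
This suffices. By Fourier expansion on $\Gamma$ and Parseval's identity,
\[
\PP(\bx\in F,\ \bx+b\in F,\ |b|=\rho)=\sum_\xi|\widehat{\mathbf 1_F}(\xi)|^2K_\rho(\xi)
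\geq d^{-16}K_\rho(0)-e^{-\Omega(d^{1/5})}/h,
\]
and there are at least $h/2$ choices of $\rho$.

Let $\phi_i(\theta)=\EE e^{\ii\theta|b_i|}$ and
$\psi_i(\theta)=\EE e^{\ii\theta|b_i|+\ii\xi_ib_i}=\frac12\bigl(\phi_i(\theta+\xi_i)+\phi_i(\theta-\xi_i)\bigr)$.
Adding $\pi$ to $\theta$ has the same effect on $\psi_i$ as adding $\pi$ to $\xi_i$. As $\rho$ is even, Fourier inversion gives $K_\rho(\xi)=I(\xi)+I(\xi+(\pi,\dots,\pi))$, where
\[
I(\xi)=\frac1{2\pi}\operatorname{Re}\int_{-\pi/2}^{\pi/2}e^{-\ii\theta\rho}\prod_{i=1}^d\psi_i(\theta)\,d\theta .
\]
So it is enough to prove~\eqref{eq:K} for $I$ in place of $K_\rho$. Put $\theta_0=d^{-2/5}/h$.

Suppose first that $\theta_0\leq|\theta|\leq\pi/2$. Then one of $\theta\pm\xi_i$ is at distance at least $\theta_0$ from $2\pi\Z$. The geometric summand of $|b_i|$ gives
\[
|\phi_i(t)|^2\leq\bigl(1+2P_i(1-\cos t)/(1-P_i)^2\bigr)^{-1},
\]
and hence $|\psi_i(\theta)|\leq1-\Omega(d^{-4/5})$. We use this for $i\geq3$. For $i=1,2$ we use Cauchy--Schwarz and the bound $\int_{-\pi}^{\pi}|\psi_i|^2=O(1/h)$, which follows from Parseval's identity and~\eqref{eq:beta}. This range of $\theta$ therefore contributes at most $e^{-\Omega(d^{1/5})}/h$ in absolute value.

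Now let $|\theta|\leq\theta_0$. With $z=e^{\ii\theta}$ and $s_i=1-\cos\xi_i$, a direct calculation gives
\[
\frac{\psi_i(\theta)}{\phi_i(\theta)}=\frac{1-A_i(z)s_i}{1+D_i(z)s_i},\qquad
A_i(z)=\frac{(Q-P_i)z}{(1+Qz)(1-P_iz)},\quad
D_i(z)=\frac{2P_iz}{(1-P_iz)^2}.
\]
Here $0\leq A_i(1)\leq\frac14$ because $Q^{4/3}\leq P_i\leq Q$, and $D_i(1)\geq\frac12$ because $P_i\geq\frac14$. Passing from $1$ to $z$ multiplies each of $A_i$ and $D_i$ by $1+O(d^{-2/5})$. Put $\Lambda=\sum_i\min\{1,D_i(1)s_i\}$. It follows that
\[
\prod_i\frac{\psi_i(\theta)}{\phi_i(\theta)}=R\,e^{O(d^{-2/5}\Lambda)},
\qquad\text{where}\quad
0<R=\prod_i\frac{1-A_i(1)s_i}{1+D_i(1)s_i}\leq e^{-\Lambda/2}.
\]
The third derivative of $\log\phi_i$ is $O(h^3)$ on $[-\theta_0,\theta_0]$, and $|\rho-\mu|\leq2h$. With $V=\operatorname{Var}|b|=\Theta(dh^2)$, the integrand therefore equals
\[
R\exp\bigl(-V\theta^2/2+O(d^{-1/5})+O(d^{-2/5}\Lambda)\bigr).
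\]
If $\Lambda\leq d^{1/5}$, its real part is positive. Otherwise its absolute value is $e^{-\Omega(d^{1/5})}$, on an interval of length at most $2/h$. This proves the second bound in~\eqref{eq:K}. For $\xi=0$ we have $\Lambda=0$ and $R=1$, and the first bound follows since $\theta_0\geq V^{-1/2}$.
\end{proof}

We turn to the exits. Put $\gamma=\lceil h/d\rceil$. Fix a set $L\subseteq\Gamma$ and integers $0\leq j\leq d$ and $\lambda\geq0$. We regard vectors in $\Z^j$ as vectors in $\Z^d$ by appending zeros. A vector $a\in\Z^j$ is a \emph{$(j,\lambda)$-exit} of $x\in\Gamma$ if
\[
x+a\in L,\qquad x+a^{(i)}\notin L\ \ (0\leq i<j),\qquad |a_i|\leq\ell\ \ (i\in[j]),\qquad\sum_{i\leq j}\bigl\lceil|a_i|/\gamma\bigr\rceil=\lambda .
\]
The last condition implies
\begin{equation}\label{eq:exitlength}
\gamma\lambda-h\leq|a|\leq\gamma\lambda .
\end{equation}

\begin{lemma}\label{lem:steer}
Let $0<\eta\leq1/20$. Let $F\subseteq\Gamma$ be such that, for every $x\in F$, the set of $(j,\lambda)$-exits of $x$ has $\alpha^j$-measure at least $\eta$. Let $\calP\subseteq\Gamma\times\Z^d$ satisfy $\PP((\bx,b)\in\calP)\geq\eta$ for $b\sim\beta_{j,0}$, and suppose that $x,x+b\in F$ for all $(x,b)\in\calP$.

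Consider all quadruples $(x,a,b,c)$ in which $(x,b)\in\calP$, and $a$ and $c$ are $(j,\lambda)$-exits of $x$ and $x+b$, respectively. If they all satisfy $|a|+|b|+|c|\geq r'$, then they give at least
\[
\eta^{O(1)}NZ^dq^{-r'}
\]
distinct pairs $(x+a,\ b+c-a)\in\Gamma\times\Z^d$.
\end{lemma}

\begin{proof}
We write ``exit'' for ``$(j,\lambda)$-exit''. For $x\in\Gamma$ and $a\in\Z^j$, define the \emph{state} after $i$ steps as
\[
s_i=\Bigl(x+a^{(i)},\ \sum_{i'\leq i}\bigl\lceil|a_{i'}|/\gamma\bigr\rceil\Bigr)\in\Gamma\times\Z .
\]
Given $a_i$, each of $s_{i-1}$ and $s_i$ determines the other.

Let $u(x)$ be the $\alpha^j$-measure of the set of exits of $x$. If $a_1,\dots,a_{i-1}$ can be completed to an exit, then the set of completions depends only on $i$ and $s_{i-1}$. So when $a\sim\alpha^j$ is conditioned to be an exit of $x$, the law $\pi_i$ of $a_i$ given the earlier steps depends only on $i$ and $s_{i-1}$. At states that lie on no exit we set $\pi_i=\alpha$. We call step $i$ \emph{forced} if $\pi_i(0)<\frac12$, and write $\chi_i$ for the indicator of this. Put
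\begin{align*}
H_i&=1-\sum_k\sqrt{\alpha(k)\pi_i(k)},\\
\theta_i&=\alpha\bigl(\{k:\text{an $i$th step of value $k$ ending in the state $s_i$ is forced}\}\bigr).
\end{align*}
Note that $\chi_i$ and $H_i$ are functions of $s_{i-1}$, whereas $\theta_i$ is a function of $s_i$. The total variation distance between $\pi_i$ and $\alpha$ is at most $\sqrt{2H_i}$. Since $\alpha(0)\geq\frac34$, this gives $\chi_i\leq32H_i$.

Let $\Pi$ be the measure with $\Pi(x,a)=\alpha^j(a)/(Nu(x))$ for $x\in F$ and $a$ an exit of $x$. Its total mass is at most $1$, and $\Pi(x,a)\leq\alpha^j(a)/(N\eta)$.

\smallskip
\emph{Step 1: most exits are cheap.}
We claim that each of
\[
\exp\Bigl(\sum_iH_i\Bigr),\qquad
\prod_i\Bigl(\tfrac12e^{|a_i|/(2h)}\Bigr)^{\chi_i},\qquad
\exp\Bigl(\sum_i\bigl(\tfrac12\theta_i-\chi_i\bigr)\Bigr)
\]
has $\Pi$-integral at most $1/\eta$.

For the first, fix $x\in F$. Under the conditioned law, each factor of $\prod_i\sqrt{\alpha(a_i)/\pi_i(a_i)}/(1-H_i)$ has mean $1$ given the earlier steps. As $\prod_i\alpha(a_i)/\pi_i(a_i)=u(x)$, the product is at least $\sqrt\eta\exp(\sum_iH_i)$.

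The second has mean at most $1$ under $\alpha^j$ for every $x$, by~\eqref{eq:alpha} and because $\chi_i$ is determined before step $i$.

For the third, start from $s_j=(y,\lambda)$ with $y$ uniform in $\Gamma$, and undo independent steps $a_j,\dots,a_1\sim\alpha$. Given $s_i,\dots,s_j$, the mean of $e^{-\chi_i}$ is $1-(1-e^{-1})\theta_i\leq e^{-\theta_i/2}$. So the third quantity has mean at most $1$ in this experiment, in which every exit $a$ of every vertex $x$ occurs with probability $\alpha^j(a)/N$. This proves the claim.

By Markov's inequality, all three quantities are at most $\eta^{-3}$ outside a set of $\Pi$-measure at most $3\eta^2$. Since $\chi_i\leq32H_i$, there is $T=O(\log(1/\eta))$ such that outside this set
\begin{equation}\label{eq:cheap}
\sum_{i\leq j}\bigl(H_i+\theta_i+\chi_i|a_i|/h\bigr)\leq T .
\end{equation}
We call an exit \emph{cheap} if it satisfies~\eqref{eq:cheap}.

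\smallskip
\emph{Step 2: exits can follow prescribed signs.}
An exit $a$ \emph{obeys} $\eps\in\{\pm1\}^d$ if $\eps_ia_i\geq0$ at every unforced step $i$. Let $W(x,\eps)$ be the sum of $\prod_{i\leq j}g(|a_i|)$ over the cheap exits $a$ of $x$ that obey $\eps$. Put $\omega=\eta^5e^{-32T}$. We claim that, for uniform $\eps$,
\begin{equation}\label{eq:W}
\PP\bigl(\bx\in F,\ W(\bx,\eps)<\omega\bigr)\leq5\eta^2 .
\end{equation}

Extend $\Pi$ to triples $(x,a,\eps)$ by choosing the signs independently, given $(x,a)$, as follows. If $i>j$ or step $i$ is forced, then $\eps_i$ is uniform. At an unforced step with $a_i\neq0$, it is the sign of $a_i$. At an unforced step with $a_i=0$, it equals $\pm1$ with probability $(1\pm\zeta_i)/2$, where
\[
\zeta_i=\frac{\pi_i^--\pi_i^+}{\pi_i(0)}
\]
and $\pi_i^+,\pi_i^-$ are the $\pi_i$-measures of the positive and of the negative integers. As $\pi_i(0)\geq\frac12$ and $\alpha$ is symmetric, we have $|\zeta_i|\leq1$ and $\zeta_i^2\leq32H_i$.

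By construction $a$ obeys $\eps$. Given $x$ and all earlier steps and signs, an unforced step has $\eps_i=1$ with probability $\pi_i^++\pi_i(0)(1+\zeta_i)/2=\frac12$. Hence $\eps$ is uniform given $x$, and the left side of~\eqref{eq:W} equals $\Pi(W(x,\eps)<\omega)$.

Let $X$ be the product of $1+\eps_i\zeta_i$ over the unforced steps with $a_i=0$. Since $\alpha(0)=g(0)$ and $2\alpha(k)=g(|k|)$ for $k\neq0$,
\begin{equation}\label{eq:density}
\Pi(x,a,\eps)\leq\frac{X}{\eta N2^d}\prod_{i\leq j}g(|a_i|).
\end{equation}
Given a cheap exit, the mean of $X$ is the product of the corresponding terms $1+\zeta_i^2$, so it is at most $e^{32T}$. Thus the triples with $a$ cheap and $X>e^{32T}\eta^{-2}$ have measure at most $\eta^2$. Those with $a$ not cheap have measure at most $3\eta^2$. By~\eqref{eq:density}, the remaining triples with $W(x,\eps)<\omega$ have measure at most $e^{32T}\eta^{-3}\omega=\eta^2$. This proves~\eqref{eq:W}.

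\smallskip
\emph{Step 3: joining the three parts.}
Write $b\sim\beta_{j,0}$ as $b_i=\eps_ik_i$, where $\eps$ is uniform and independent of $k=(k_1,\dots,k_d)$. Let $f_i$ be the law of $k_i=|b_i|$, so $f_i=f$ for $i\leq j$. A \emph{configuration} is a tuple $(x,\eps,k,a,c)$ such that $(x,b)\in\calP$, the vector $a$ is a cheap exit of $x$ obeying $-\eps$, and $c$ is a cheap exit of $x+b$ obeying $\eps$. Its \emph{weight} is
\[
\prod_{i\leq d}\tfrac12f_i(k_i)\prod_{i\leq j}g(|a_i|)g(|c_i|).
\]
Both $(\bx,-\eps)$ and $(\bx+b,\eps)$ are uniform on $\Gamma\times\{\pm1\}^d$. By~\eqref{eq:W}, the total weight of all configurations is at least
\begin{equation}\label{eq:total}
N(\eta-10\eta^2)\,\omega^2\geq N\eta\,\omega^2/2 .
\end{equation}

\smallskip
\emph{Step 4: no pair carries much weight.}
Fix $(y,\Delta)\in\Gamma\times\Z^d$, and consider the configurations with $x+a=y$ and $b+c-a=\Delta$. Call the entry $a_i$ \emph{wrong} if $\eps_ia_i>0$, and call $c_i$ \emph{wrong} if $\eps_ic_i<0$. Let $w_i$ be the sum of the absolute values of the wrong entries among $a_i,c_i$. Wrong entries occur only at forced steps, so $\sum_iw_i\leq2hT$ by~\eqref{eq:cheap}. Also $\eps_i\Delta_i=k_i+|a_i|+|c_i|-2w_i$. Hence, if such a configuration exists,
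\begin{equation}\label{eq:long}
|\Delta|\geq r'-4hT .
\end{equation}

We enumerate these configurations by choosing $(\eps_i,k_i,a_i,c_i)$ for $i=d,\dots,1$, subject to $\eps_ik_i+c_i-a_i=\Delta_i$. For $i>j$ we have $a_i=c_i=0$, and the choices have total weight $\nu(\Delta_i)$. The two exits end in the states $(y,\lambda)$ and $(y+\Delta,\lambda)$. So when we reach $i\leq j$, their states after step $i$ are known, and so are their values of $\theta_i$. Denote these by $\theta_i^a$ and $\theta_i^c$.

Give a choice at this index the damped weight $\frac12f(k_i)g(|a_i|)g(|c_i|)q^{w_i}$. By~\eqref{eq:split}, the choices without wrong entries have total damped weight $\nu(\Delta_i)$. Now specify which entries are wrong, and their values. Replacing them by zero gives a choice without wrong entries for a fixed displacement $\Delta_i'$ with $|\Delta_i'-\Delta_i|\leq w_i$. We have $\nu(\Delta_i')q^{w_i}\leq\nu(\Delta_i)$, and $g(|t|)/g(0)\leq3\alpha(t)$ for $t\neq0$. So these choices have total damped weight at most $\nu(\Delta_i)\prod_t3\alpha(t)$, with one factor for each wrong entry $t$.

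A wrong entry belongs to a forced step, so its possible values have $\alpha$-measure at most $\theta_i^a$ or $\theta_i^c$, respectively. All choices at index $i$ therefore have total damped weight at most
\[
\nu(\Delta_i)(1+3\theta_i^a)(1+3\theta_i^c)\leq\nu(\Delta_i)\exp(3\theta_i^a+3\theta_i^c).
\]
Summing over the tree of choices, we obtain
\[
\sum_{\text{configurations}}\text{weight}\cdot\exp\Bigl(-\sum_{i\leq j}\bigl(w_i/h+3\theta_i^a+3\theta_i^c\bigr)\Bigr)\leq\nu^d(\Delta)=Z^{-d}q^{|\Delta|}.
\]
By~\eqref{eq:cheap}, the exponential factor is at least $e^{-6T}$. With~\eqref{eq:long}, the configurations giving $(y,\Delta)$ have total weight at most $e^{10T}Z^{-d}q^{r'}$. Dividing~\eqref{eq:total} by this bound proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is proved in Section~\ref{sec:upper}. For the lower bound, choose $\delta=d^{-O(1)}$ with $2(d+1)\delta^\kappa\leq d^{-18}$, where $\kappa$ comes from Lemma~\ref{lem:compare}. Let $a\sim\alpha^d$. By~\eqref{eq:alpha} and~\eqref{eq:beta}, we can choose $\ell$ with $h\leq\ell=O(h\log d)$ so that
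\begin{equation}\label{eq:ell}
\PP(\max_i|a_i|>\ell)\leq\delta/4
\qquad\text{and}\qquad
\PP(\max_i|b_i|>\ell)\leq d^{-18}
\end{equation}
whenever $b$ has one of the laws $\beta_{j,\tau}$.

\smallskip
\emph{Cutting the ordering.}
For $x\in V_0$, let $t(x)$ be the least integer $t$ with $\PP(m(x+a)\leq t)\geq\delta$. Split $V_0$ into sets $V^-$ and $V^+$, of sizes differing by at most one, so that $t\leq s$ on $V^-$ and $t\geq s$ on $V^+$ for some integer $s$. Let $L=\{z:m(z)\leq s\}$ and $L'=\{z:m(z)<s\}$. Then
\begin{equation}\label{eq:sides}
\PP(x+a\in L)\geq\delta\quad(x\in V^-),\qquad\quad
\PP(x+a\in L')<\delta\quad(x\in V^+).
\end{equation}

We claim that for some jump $w=ke_i$ with $|k|\leq\ell$, the set $F_0=\{x\in V^-:x+w\in V^+\}$ has at least $d^{-4}N$ elements. Two independent uniform points of $V_0$ form a pair in $V^-\times V^+$ with probability at least $1/5$. Change the first point into the second one coordinate at a time. This shows that, for some $i$, at least $|V_0|\cdot dr/(5d)$ pairs in $V^-\times V^+$ differ only in coordinate $i$. At least $|V_0|/(10d)$ of them have the same difference. Divide this difference into at most $d^2$ jumps in the same direction, each of length at most $\ell$. For every pair, one of these jumps passes from $V^-$ to $V^+$. So one jump does this for at least $|V_0|/(10d^3)\geq d^{-4}N$ pairs, as claimed.

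\smallskip
\emph{Choosing the exits.}
Let $\bar a=\EE|a_1|$. By~\eqref{eq:alpha} and Bernstein's inequality, with probability at least $1-\delta/4$ we have $\bigl||a^{(j)}|-j\bar a\bigr|=O(h\sqrt{d\log d})$ for all $j$. Fix $x\in F_0$. With probability at least $\delta/2$, this estimate holds, all $|a_i|\leq\ell$, and $x+a\in L$. In that case let $j$ be least with $x+a^{(j)}\in L$. Then $a^{(j)}$ is a $(j,\lambda)$-exit of $x$ for some $\lambda$, and by~\eqref{eq:exitlength},
\begin{equation}\label{eq:lambda}
|\gamma\lambda-j\bar a|=O\bigl(h\sqrt{d\log d}\bigr).
\end{equation}
Since $\gamma\geq h/d$, at most $d^4$ pairs $(j,\lambda)$ satisfy~\eqref{eq:lambda}. Apply the pigeonhole principle first for each $x$ and then over $F_0$. We obtain one such pair $(j,\lambda)$ and a set $F\subseteq F_0$ with $|F|\geq d^{-8}N$, such that the $(j,\lambda)$-exits of every $x\in F$ have $\alpha^j$-measure at least $\delta/(2d^4)$.

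\smallskip
\emph{Choosing the middle parts.}
Put $\mu=r-4\ell-2\gamma\lambda$. By~\eqref{eq:split}, the mean of $|b|$ under $\beta_{j,0}$ is $\mu_0=r-2j\bar a$, and so $|\mu-\mu_0|=O(h\sqrt{d\log d})$. The mean of $|b|$ under $\beta_{j,\tau}$ has derivative $\operatorname{Var}|b|=\Theta(dh^2)$ in $\tau$. As $d$ is large, this mean equals $\mu$ for some admissible $\tau$ with $|\tau|=O\bigl(h^{-1}\sqrt{(\log d)/d}\bigr)$.

Let $\calP$ be the set of all $(x,b)\in\Gamma\times\Z^d$ such that
\[
x,\,x+b\in F,\qquad\mu-2h\leq|b|\leq\mu,\qquad\max_i|b_i|\leq\ell,
\]
and $x+w+b^{(i)}\notin L'$ for all $0\leq i\leq d$. By~\eqref{eq:sides}, Lemma~\ref{lem:compare} applies with $U=V^+$ and $W=L'$, and we have $F+w\subseteq V^+$. Together with Lemma~\ref{lem:fourier} and~\eqref{eq:ell}, this shows that for $b\sim\beta_{j,\tau}$,
\[
\PP((\bx,b)\in\calP)\geq d^{-17}-d^{-18}-2(d+1)\delta^\kappa\geq d^{-18}.
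\]
By Jensen's inequality, $\beta_{j,\tau}(y)\leq e^{\tau(|y|-\mu_0)}\beta_{j,0}(y)$ for all $y$. The exponential is at most $d^{O(1)}$ when $\mu-2h\leq|y|\leq\mu$. Hence $\PP((\bx,b)\in\calP)\geq d^{-O(1)}$ for $b\sim\beta_{j,0}$ as well.

\smallskip
\emph{Counting linked pairs.}
Let $(x,b)\in\calP$, and now let $a$ and $c$ be any $(j,\lambda)$-exits of $x$ and $x+b$. Consider the route
\[
x+a^{(j)},\dots,x+a^{(0)},\quad
x+w+b^{(0)},\dots,x+w+b^{(d)},\quad
x+b+c^{(0)},\dots,x+b+c^{(j)}.
\]
Its ends lie in $L$, its inner terms lie outside $L'$, and it contains $x\in V_0$. Its length is at most $2\gamma\lambda+\mu+2\ell=r-2\ell$. So the pair $(x+a,\,x+b+c)$ is linked. This pair determines $b+c-a\in\Z^d$, because $|b+c-a|\leq r<n/2$.

By~\eqref{eq:exitlength}, we also have $|a|+|b|+|c|\geq r'$ for $r'=r-4\ell-4h$. Note that $Z^d=\sum_{y\in\Z^d}q^{|y|}\geq q^rB_d(r)$. Lemma~\ref{lem:steer} with $\eta=d^{-O(1)}$ now shows that the number of linked pairs is at least
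\[
d^{-O(1)}NZ^dq^{-r'}\geq d^{-O(1)}NB_d(r)\,e^{-4\ell/h-4}\geq d^{-O(1)}NB_d(r).
\]
Finally, $d\ell=O(r\log d)$. By Lemma~\ref{lem:linked} and~\eqref{eq:SB}, some vertex $v$ satisfies
\[
|\SReach_r[G,\sigma,v]|\geq d^{-O(1)}B_d(r)/r\geq d^{-O(1)}S_d(r).
\]
The implied constants do not depend on $\sigma$, so the lower bound follows.
\end{proof}

\section{Upper bounds for grids}\label{sec:upper}

As in~\cite{MU26}, we order the vertices by a linear function, but we count lattice points instead of comparing volumes. Ordering by the first coordinate gives the upper bound in Theorem~\ref{thm:main}. Ordering by the sum of the coordinates shows that the constant $C$ there must be at least $1/2$.

\begin{thm}\label{thm:upper}
For all $d\geq2$ and $n,r\geq1$, we have $\scol_r(G(n,d))\leq S_d(r)$. If $r$ is large enough in terms of $d$, then $\scol_r(G(n,d))\leq d^{-1/2}S_d(r)$ for every $n$.
\end{thm}

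\begin{proof}
Write $G=G(n,d)$. Let $\Phi(x)$ be either $x_1$ or $x_1+\dots+x_d$, and let $\sigma$ order the vertices by increasing $\Phi$, with ties broken arbitrarily. A vertex $u\in\SReach_r[G,\sigma,v]$ other than $v$ precedes $v$ and has a neighbor that does not precede $v$. Hence $|\SReach_r[G,\sigma,v]|$ is at most the number of vectors $x=u-v$ with $|x|\leq r$ and $\Phi(x)\in\{-1,0\}$.

For $\Phi(x)=x_1$, this number is $B_{d-1}(r)+B_{d-1}(r-1)$. It equals $S_d(r)$, since the two terms count the points of norm $r$ with $x_1\geq0$ and with $x_1<0$.

Now let $\Phi(x)=x_1+\dots+x_d$, fix $d$, and let $r\to\infty$. Only $O_d(r^{d-2})$ of the vectors have a zero coordinate. Each of the others has $k$ negative coordinates with sum $-t$ and $d-k$ positive coordinates with sum $t$ or $t-1$, where $1\leq k<d$ and $t\leq(r+1)/2$. Counting compositions and using Vandermonde's identity, we find that their number is asymptotic to
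\[
2\sum_{k=1}^{d-1}\binom dk\sum_{t\leq r/2}\frac{t^{d-2}}{(k-1)!\,(d-k-1)!}
\sim2\binom{2d-2}{d-1}\frac{(r/2)^{d-1}}{(d-1)!}.
\]
By~\eqref{eq:SB}, $S_d(r)\sim2^dr^{d-1}/(d-1)!$. The ratio of the two counts therefore tends to $4^{1-d}\binom{2d-2}{d-1}\leq(2d-1)^{-1/2}<d^{-1/2}$.
\end{proof}

\section*{Statement of AI use}
The proofs and the text of this paper were produced by Claude, an AI system made by Anthropic.

\end{document}
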